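\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}

\title{Curves of self-intersection zero that are not leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we ask whether a smooth compact curve of self-intersection zero in a complex surface is a leaf of a holomorphic foliation. It is always a leaf of a formal one. We prove that every curve of genus at least two has neighborhoods, with any prescribed normal bundle of degree zero and any finite Ueda type, that carry no foliation (even singular), no web and no non-constant meromorphic function. We also construct, for all $0<k<m$, a curve in a projective surface, with normal bundle of order $m$ and Ueda type $k$, that is not a leaf of any foliation. This settles a problem left open by Claudon, Loray, Pereira and Touzet, and shows that their existence theorem for torsion normal bundles is optimal.
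\end{abstract}

\tableofcontents

\section{Introduction and main statements}

In this paper we study the foliations and meromorphic functions defined around a smooth compact connected curve $C$ in a complex surface $X$. The germ $(X,C)$ is called a \emph{neighborhood} of $C$. We say that $C$ is a \emph{leaf} of a foliation if the foliation is regular along $C$ and tangent to it. This forces $C\cdot C=0$.

A neighborhood with $C\cdot C=0$ has two basic invariants. The first is the \textbf{normal bundle} $N$, which can be defined by constant transition functions $t_{ij}$ of modulus one. The second is the \textbf{Ueda type} \cite{U,Ne}. The type is $k\geq1$ if $C$ has local equations $y_i$ with
\begin{equation}\label{eq:ueda}
y_i=t_{ij}\,y_j\,(1+a_{ij}y_j^k)
\end{equation}
such that the cocycle $(a_{ij}y_j^k)$ defines a non-zero class in $H^1(C,N^{-k})$, the \emph{Ueda class}. At most one $k$ has this property, and the type is infinite if none does.

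Is the condition $C\cdot C=0$ sufficient for $C$ to be a leaf? It is for rational curves, whose neighborhood is then a product \cite{Sav}, and for elliptic curves with Diophantine normal bundle \cite{Ar}. The comments to Arnold's problem 1989--11 conjectured the same for all elliptic curves, and Mishustin gave a counterexample \cite{Mi}. For elliptic curves with torsion normal bundle, the question is governed by the analytic classification of Loray, Touzet and Voronin \cite{LTV}. In the projective setting, Sad \cite{S1} proved that a smooth plane curve of degree $d\geq3$ is not a leaf after $d^2$ very general points on it are blown up. The normal bundle is very general in these examples.

Claudon, Loray, Pereira and Touzet obtained two positive results in \cite{CLPT}. Their Theorem A says that a curve with $C\cdot C=0$ is \emph{always} a leaf of a formal foliation. Thom \cite{T} used such foliations to classify formal neighborhoods with trivial normal bundle in genus at least two. Their Theorem B implies that $C$ is a leaf of a global foliation if $X$ is projective, $N$ has finite order $m$ and the Ueda type is at least $m$.

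We show that the first result has no convergent version, for any curve of genus at least two and any normal bundle, and that the second fails for every Ueda type less than $m$.

\subsection{Neighborhoods without foliations}

A \emph{web} on a connected surface $X$ is a meromorphic section of $\PP(\mathrm{Sym}^\ell\, T^*X)$ for some $\ell\geq1$. Locally it is an equation $\sum_j c_j\,\dd x^{\ell-j}\dd y^{j}=0$ with meromorphic coefficients, not all zero, given up to a common factor. Singular foliations are the webs with $\ell=1$, and a non-constant meromorphic function $f$ defines the foliation $\dd f=0$. We say that $(X,C)$ \emph{carries no web} if there is none on any connected open set containing $C$.

\begin{thm}[Neighborhoods without webs]\label{t:local}
Let $C$ be a compact Riemann surface of genus $g\geq1$ and let $N$ be a line bundle on $C$.
\begin{enumerate}
\item If $\deg N=0$, $k\geq1$ and $H^1(C,N^{-k})\neq0$, then $C$ has a neighborhood with normal bundle $N$ and Ueda type $k$ that carries no web.
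\item If $\deg N>0$, then $C$ has a neighborhood with normal bundle $N$ that carries no web.
\end{enumerate}
In particular, these neighborhoods have no singular foliation and no non-constant meromorphic function.
\end{thm}

The condition $H^1(C,N^{-k})\neq0$ is necessary for a neighborhood of type $k$ to exist at all. It always holds if $g\geq2$, and for $g=1$ it means that $N^k$ is trivial. In the neighborhoods of the first item, all the formal foliations of \cite{CLPT} and \cite{T} diverge.

Neighborhoods without foliations and meromorphic functions were found by Falla Luza and Loray \cite{FL} for rational curves of any positive self-intersection. Further examples are in \cite{FLP,FLS,FR}. To our knowledge, all earlier surface neighborhoods without meromorphic functions have $C\cdot C>0$, so the main point of Theorem \ref{t:local} is its first item. The obstruction in \cite{FL} is formal, and by \cite[Theorem A]{CLPT} there is no formal obstruction when $C\cdot C=0$. We use instead the pseudoconcavity of the neighborhood to extend a web far from $C$, until it is defined around rational curves. There we can apply a count of jets as in \cite{FL}.

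A curve of negative self-intersection can be contracted \cite{G}, so there are non-constant holomorphic functions around it. Together with \cite{Sav} and \cite{FL} for rational curves, Theorem \ref{t:local} gives

\begin{cor}\label{c:classification}
Let $N$ be a line bundle on a compact Riemann surface $C$. Exclude the case where $C$ is elliptic and $N$ has degree zero and infinite order. The following are equivalent:
\begin{itemize}
\item every neighborhood of $C$ with normal bundle $N$ has a singular foliation;
\item every such neighborhood has a non-constant meromorphic function;
\item $\deg N<0$, or $C$ is rational and $N$ is trivial.
\end{itemize}
\end{cor}

In the excluded case the Ueda type is always infinite and the question is one of small divisors \cite{Ar,Mi}. We do not treat it.

\subsection{Curves in projective surfaces}

Suppose now that $X$ is projective, that $N$ has finite order $m$ and that the Ueda type is $k<m$. The authors of \cite[\S1.2]{CLPT} point out that they know no such curve, or hypersurface in higher dimension, that fails to be a leaf. Sad raised the question again in \cite{S2}, where he gave an example with $(k,m)=(1,2)$ that is a leaf.

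\begin{thm}[Torsion curves that are not leaves]\label{t:projective}
For all integers $0<k<m$ there are a smooth projective surface $S$ and a smooth curve $C\subset S$ such that
\begin{itemize}
\item the normal bundle of $C$ has order exactly $m$, and the Ueda type is $k$;
\item $C$ is not a leaf of any foliation defined on $S$, or on an open neighborhood of $C$ in $S$.
\end{itemize}
\end{thm}

For $(k,m)=(1,2)$, the curve has genus three and $S$ is a quartic surface blown up four times. Combining Theorem \ref{t:projective} with \cite[Theorem B]{CLPT}, we obtain

\begin{cor}
Let $k,m\geq1$. The assertion ``every smooth curve in a projective surface with normal bundle of order $m$ and Ueda type at least $k$ is a leaf'' holds if and only if $k\geq m$.
\end{cor}

Theorem \ref{t:local} is proved in Section 2 and Theorem \ref{t:projective} in Section 3. The two sections are independent.

\section{Neighborhoods without webs}

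Until Subsection \ref{s:endlocal} we fix a line bundle $N$ of degree zero with $H^1(C,N^{-1})\neq0$. We construct a neighborhood of Ueda type one, from which the other cases will be derived.

\subsection{A ruled model}

We start from the classical generalization of Serre's example (see \cite{U,Ne}). By Serre duality there is a non-zero $\beta\in H^0(C,K_C\otimes N)$. On a covering by discs $V_i$ it is given by holomorphic forms $\beta_i=t_{ij}\beta_j$. Choose primitives $B_i$ of the $\beta_i$. Then $\overline{B_i}=t_{ij}^{-1}\overline{B_j}+b_{ij}$ with $b_{ij}$ locally constant. Glue the products $V_i\times\PP^1$ by
\[
\xi_i=t_{ij}^{-1}\xi_j+b_{ij},
\]
and identify $C$ with the section $\xi_i=\infty$ of the resulting ruled surface $Z$.

The equations $y_i=1/\xi_i$ satisfy $y_i=t_{ij}y_j(1-b_{ij}y_i)$. So the normal bundle of $C$ is $N$, and the cocycle in (\ref{eq:ueda}) has Dolbeault representative $\pm\bar\beta$. This class is not zero, since $\int_C\beta\wedge\bar\beta\neq0$. Thus $(Z,C)$ has type one.

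Put $w_i=\xi_i-\overline{B_i}$. Since $|t_{ij}|=1$, the functions $|w_i|$ define a function $|w|$ on $Z\setminus C$, and
\begin{equation}\label{eq:levi}
i\partial\bar\partial|w|^2=i\,\dd\xi\wedge\dd\bar\xi+i\,\beta\wedge\bar\beta .
\end{equation}
After multiplying $\beta$ by a large constant, we may assume that a primitive $x$ of $\beta$ identifies an open subset of $C$ with the disc $\{|x|<3\}$. Over this disc we have coordinates $(x,\xi)$, and $w=\xi-\bar x$.

Choose a smooth function $\sigma\leq0$ on $C$ such that
\begin{itemize}
\item $\sigma$ vanishes on two small discs $\Delta_0$ and $\Delta_2$ centered at $x=0$ and $x=2$;
\item $\sigma<0$ on the circle $|x|=1$;
\item $i\beta\wedge\bar\beta+i\partial\bar\partial\sigma>0$ on $C$.
\end{itemize}
To find it, take a function with the first two properties that is strictly subharmonic near the zeros of $\beta$, and multiply it by a small positive constant. Define
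\[
\Phi=|w|^2+\sigma,\qquad Y^c=\{\Phi>c\}\cup C\quad(c\geq0),\qquad Y=Y^0 .
\]
By (\ref{eq:levi}), $\Phi$ is strictly plurisubharmonic. It has no critical point in $Y\setminus C$, because $w\neq0$ there. Its positive levels are compact. The $Y^c$ are connected and form a fundamental system of neighborhoods of $C$.

\subsection{Surgery over a circle}

On the circle $|x|=1$ we have $\bar x=1/x$. So there are $r>0$ and $0<\delta<1/4$ such that
\[
\sigma<-16r^2\quad\text{and}\quad|\bar x-1/x|<r\quad\text{on }A_3,
\qquad\text{where } A_s=\bigl\{\,\bigl||x|-1\bigr|<s\delta\,\bigr\}.
\]
Over $A_3$ we use the coordinates $(x,\zeta)$, with $\zeta=\xi-1/x$. For some $R>3r$ we have
\[
\{|\zeta|>R\}\subset Y\subset\{|\zeta|>3r\}\qquad\text{over }A_3 .
\]

Let $\B$ be the Banach space of holomorphic maps $u:A_3\times\{|\zeta|>r\}\to\C^2$ with $\|u\|=\sup|\zeta^2u|<\infty$. Fix a smooth function $\chi(x)$ equal to $1$ for $|x|\leq1-\delta$ and to $0$ for $|x|\geq1+\delta$. In the coordinates $(x,\zeta)$, put
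\[
\psi_u=\mathrm{id}+u,\qquad \Psi_u=\mathrm{id}+\chi u .
\]
By Cauchy's estimates, $\chi u$ and its derivatives of order at most two are $O(\|u\|\,|\zeta|^{-2})$ on $A_{5/2}\times\{|\zeta|>2r\}$. The map $\Psi_u$ extends smoothly to $C$, and it is tangent to the identity at every point of $C$. For small $u$ it is therefore a local diffeomorphism on the part of $Y$ over $A_{5/2}$.

Let $J$ be the complex structure of $Z$. Define a complex structure $J_u$ on $Y$ by $J_u=\Psi_u^*J$ over $A_{5/2}$ and $J_u=J$ over $C\setminus\overline{A_1}$. The two definitions agree on the overlap, where $\Psi_u$ is holomorphic. Write $Y_u=(Y,J_u)$. This is the surface obtained by cutting $Y$ over the circle and regluing with $\psi_u$.

\begin{lem}\label{l:small}
For small $u$, the germ $(Y_u,C)$ is a neighborhood of $C$ with normal bundle $N$ and Ueda type one, and $\Phi$ is strictly plurisubharmonic on $Y_u\setminus C$.
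\end{lem}

\begin{proof}
We have $J_u=J$ at the points of $C$. Over $A_{5/2}$, a holomorphic equation of $C$ in $Y_u$ is $(1/\xi)\circ\Psi_u=1/\xi+O(\xi^{-4})$. Over $C\setminus\overline{A_1}$ we keep the equations $1/\xi_i$. The relations between these equations change only at order four. So the normal bundle and the Ueda class are unchanged.

Over $A_{5/2}$, in the coordinates $(x,\zeta)$, the tensor $J_u-J$ and its first derivatives are $O(\|u\|\,|\zeta|^{-2})$. The first and second derivatives of $\Phi$ are $O(|\zeta|)$. Hence the Levi forms of $\Phi$ for $J_u$ and for $J$ differ uniformly by $O(\|u\|)$. The latter is uniformly positive by (\ref{eq:levi}) and the choice of $\sigma$.
\end{proof}

Put
\[
G=A_2\times\{R+1<|\zeta|<\infty\},\qquad
G_0=\{1-\tfrac74\delta<|x|<1-\tfrac54\delta\}\times\{R+2<|\zeta|<\infty\}.
\]
The map $\Psi_u$ is uniformly $C^1$-close to the identity. So we can fix an open ball $\B_0\subset\B$ around $0$ such that for $u\in\B_0$ Lemma \ref{l:small} holds, $\Psi_u$ is injective on $A_{9/4}\times\{|\zeta|>R\}$, the image of this set contains $G$, and $\Psi_u(G_0)\subset G$. Note that $\Psi_u=\psi_u$ on $G_0$.

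\subsection{Extension of webs}

We use the theorem of E.~E.~Levi: a meromorphic function on a Hartogs figure extends to the whole bidisc (see \cite{Siu}). It applies to webs, by extending the ratios of their coefficients.

For a connected open set $\Omega\subset\C$, let $\M(\Omega)$ be its field of meromorphic functions. Call a function of $(x,\xi)$ \emph{rational over $\Omega$} if it belongs to $\M(\Omega)(\xi)$. Call a web rational over $\Omega$ if the ratios of its coefficients are. When $\Omega\subset A_3$, these notions are the same in the coordinates $(x,\xi)$ and $(x,\zeta)$.

\begin{lem}\label{l:propagation}
Let $\Omega,D\subset\C$ be connected open sets and let $f$ be meromorphic on $\Omega\times D$. If $f$ is rational over some disc $\Omega_0\subset\Omega$, then it is rational over $\Omega$.
\end{lem}

\begin{proof}
Choose $\xi_0\in D$ such that $\Omega\times\{\xi_0\}$ is not in the polar set of $f$. The Taylor coefficients of $f$ at $\xi=\xi_0$ lie in $\M(\Omega)$. For polynomials $P,Q$ in $\xi$ of given degrees, the identity $Qf=P$ is a homogeneous linear system over $\M(\Omega)$ in finitely many unknowns. For suitable degrees it has a non-zero solution over the extension field $\M(\Omega_0)$. Hence it has one over $\M(\Omega)$.
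\end{proof}

\begin{prop}\label{p:extension}
Let $u\in\B_0$, and suppose that some neighborhood of $C$ in $Y_u$ carries a web. Then $\psi_u:G_0\to G$ sends a rational web on $G_0$ to the restriction of a rational web on $G$.
\end{prop}

\begin{proof}
Let $\W$ be the web.

\emph{Step 1: $\W$ extends to $Y_u$.} Let $c$ be the infimum of the numbers $c'\geq0$ such that the germ of $\W$ along $C$ extends to $Y^{c'}$. By uniqueness of analytic continuation, $\W$ is defined on $Y^c$. Suppose $c>0$. By Lemma \ref{l:small}, the boundary of $Y^c$ in $Y_u$ is smooth, compact and strictly pseudoconcave. By Levi's theorem $\W$ extends across each of its points. These extensions agree on a collar of the boundary, which contradicts the definition of $c$. So $c=0$.

\emph{Step 2: $\W$ extends to $\Delta_j\times\PP^1$ for $j=0,2$.} Over $\Delta_j$ we have $J_u=J$ and $\sigma=0$. There $Y_u$ is the complement of the totally real plane $\xi=\bar x$. Near a point of this plane, take affine coordinates $(z_1,z_2)$ centered at the point in which the plane is $\mathbb{R}^2$. Put $t=-iz_2-z_1^2$. In the coordinates $(z_1,t)$ the plane is $\{z_1\in\mathbb{R},\ \mathrm{Re}\,t=-z_1^2\}$. In the bidisc $\{|z_1|<\varepsilon,\ |t|<\varepsilon^2/4\}$ it misses the Hartogs figure
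\[
\{|z_1|>\varepsilon/2\}\cup\{\mathrm{Re}\,t>0\}.
\]
So $\W$ extends from this figure to the bidisc. The extension agrees with $\W$ off the plane, because the complement of the plane is connected.

\emph{Step 3: rationality.} A meromorphic function on $\Delta_j\times\PP^1$ is rational over a smaller disc. By Lemma \ref{l:propagation}, $\W$ is then rational over each of the connected sets
\[
\{|x|<1-\delta\}\qquad\text{and}\qquad\{1+\delta<|x|<3\},
\]
over which $J_u=J$. In particular it is rational on $G_0$.

By the definition of $J_u$, the image $\W'=(\Psi_u)_*\W$ is a web on $G$ for the standard complex structure. Over $1+\delta<|x|<1+2\delta$ the map $\Psi_u$ is the identity, so $\W'=\W$ is rational there. By Lemma \ref{l:propagation}, $\W'$ is rational on $G$. Since $\Psi_u=\psi_u$ on $G_0$, the proposition follows.
\end{proof}

\subsection{Generic gluing maps}

The next lemma is a variant of the count of jets in \cite[\S3]{FL}. We are free to work at a regular point of the webs, which shortens the argument.

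\begin{lem}\label{l:generic}
The set of $u\in\B_0$ for which the conclusion of Proposition \ref{p:extension} holds is meager.
\end{lem}

\begin{proof}
On a dense open set, a rational web is locally a union of regular foliations. Each of them is either $\dd x=0$ or $\dd\zeta=s\,\dd x$, where $s(x,\zeta)$ is a simple root of an equation
\begin{equation}\label{eq:slope}
\sum_{0\leq a,b\leq D}c_{ab}(x)\,\zeta^as^b=0
\end{equation}
with holomorphic coefficients. Fix a countable dense subset of $G_0$. If $u$ is as in the statement, there is a point $q$ in this subset such that $\psi_u=(\psi_1,\psi_2)$ sends a germ $\F$ of this kind at $q$ to a germ $\F'$ of this kind at $\psi_u(q)$. There are countably many choices for $q$, for a common bound $D$, and for which of $\F,\F'$ equal $\dd x=0$. We fix these choices and show that $u$ lies in a nowhere dense set.

The foliation $\F$ is generated by $v=\partial_\zeta$ or by $v=\partial_x+s\,\partial_\zeta$. According to the form of $\F'$, we have
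\[
v(\psi_1)=0\qquad\text{or}\qquad v(\psi_2)=s'(\psi_1,\psi_2)\,v(\psi_1).
\]
In both cases this is an ordinary differential equation along $v$ for one component of $\psi_u$. Solving it term by term, we find that the $n$-jet of $\psi_u$ at $q$ is a polynomial function of the following data:
\begin{itemize}
\item the $n$-jet of the other component, which has $(n+1)(n+2)/2$ coefficients;
\item the $n$-jet of the initial condition on a coordinate line through $q$ transverse to $v$, which has $n+1$ coefficients;
\item the $n$-jets of $s$ at $q$ and of $s'$ at $\psi_u(q)$, when these functions occur.
\end{itemize}
By implicit differentiation of (\ref{eq:slope}), the $n$-jet of $s$ at a point is a rational function of that point, the value of $s$ there, and the $n$-jets of the $c_{ab}$. The same holds for $s'$. The $c_{ab}$ are functions of one variable, so this involves $O(n)$ parameters.

Thus $j_q^n\psi_u$ lies in the image of a rational map from a space of dimension $\frac12(n+1)(n+2)+O(n)$. The space of all $n$-jets has dimension $(n+1)(n+2)$. For large $n$, the image is contained in a proper algebraic subset.

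The affine map $u\mapsto j_q^n\psi_u$ is continuous on $\B$. It is surjective, because $\B$ contains $\zeta^{-2}$ times any pair of polynomials in $x$ and $1/\zeta$. So it is open, and the preimage of a proper algebraic subset is nowhere dense.
\end{proof}

\subsection{Proof of Theorem \ref{t:local}}\label{s:endlocal}

\emph{Degree zero and $k=1$.} By Baire's theorem there is $u\in\B_0$ outside the meager set of Lemma \ref{l:generic}. By Proposition \ref{p:extension}, $(Y_u,C)$ carries no web. By Lemma \ref{l:small}, it has normal bundle $N$ and type one.

\medskip
\emph{Degree zero and any $k$.} Apply the previous case to $N^k$. We get a neighborhood $(X,C)$ without webs, with charts $(x_i,y_i)$ such that $y_i=t_{ij}^k\,y_j(1+a_{ij}y_j)$, and with non-zero Ueda class in $H^1(C,N^{-k})$. Put $y_i=\eta_i^k$. Glue the charts $(x_i,\eta_i)$ by the old relations between the $x_i$ and by
\[
\eta_i=t_{ij}\,\eta_j\,(1+a_{ij}\eta_j^k)^{1/k},
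\]
where the root equals $1$ on $C$. The cocycle condition holds after taking $k$-th powers, and it holds to first order along $C$. So it holds exactly.

We obtain a neighborhood $(X',C)$ with normal bundle $N$. Its cocycle in (\ref{eq:ueda}) at order $k$ is $1/k$ times that of $X$, so it has type $k$. The germ $X$ is the quotient of $X'$ by the group of $k$-th roots of unity. If $X'$ carried a web, the product of its $k$ images under this group would descend to a web on $X$. Hence $X'$ carries none.

\medskip
\emph{Positive degree.} Let $e=\deg N>0$. Choose distinct points $p_1,\dots,p_e$ such that $N_0=N(-p_1-\dots-p_e)$ satisfies $H^1(C,N_0^{-1})\neq0$. Any choice works if $g\geq2$. If $g=1$, take a reduced divisor in $|N|$. Let $(X,C)$ be a neighborhood with normal bundle $N_0$ and without webs.

At each $p_j$ take coordinates $(x,y)$ with $C=\{y=0\}$. Cut out a small bidisc, and glue in a bidisc with coordinates $(x,y')$ by $y'=xy$ over an annulus. This amounts to completing the disc $x=0$ to a $(-1)$-curve and contracting it, an operation used in \cite[\S2.1]{CG} (following Loray) and in \cite{FR}. The new neighborhood $(X^+,C)$ has normal bundle $N$. The maps $(x,y)\mapsto(x,xy)$ near the $p_j$ and the identity elsewhere define a holomorphic map $(X,C)\to(X^+,C)$, which is a local biholomorphism at a general point. A web on $X^+$ would pull back to $X$, so there is none. \qed

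\section{Curves with torsion normal bundle}

Fix $0<k<m$ and put $d=2m$. As in \cite{S1}, we blow up points on a curve and use the Picard group to restrict the possible foliations. Since our normal bundle is torsion, restricting line bundles to $C$ gives no contradiction. The contradiction comes from a residue at order $k$ along $C$. Compare \cite[Lemma 2.1]{CLPT}, where the normal bundle of a foliation is computed to that order under an assumption on its holonomy.

\subsection{A residue formula}

Let $(X,C)$ be a neighborhood and $p\in C$. Denote by $\mathcal{U}_p$ the multiplicative group of meromorphic germs $\varphi$ at $p$ such that $\varphi-1$ vanishes to order at least $k$ along $C$. If $\eta$ is a local equation of $C$, put
\[
[\varphi]=\left.\frac{\varphi-1}{\eta^k}\right|_C\cdot\eta^k .
\]
This is a germ of meromorphic section of $N^{-k}$, and $[\varphi\varphi']=[\varphi]+[\varphi']$. The germ $\dv\varphi$ meets $C$ at most at $p$. So it defines a divisor on a small neighborhood of $C$, whose line bundle is trivial on $C$.

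\begin{lem}\label{l:residue}
Assume that $H^0(C,N^{-j})=0$ for $0<j<k$. Let $p_i$ be finitely many distinct points of $C$ and let $\varphi_i\in\mathcal{U}_{p_i}$. If $\sum_i\dv\varphi_i$ is principal on a neighborhood of $C$, then
\[
\sum_i\Res_{p_i}\bigl([\varphi_i]\,\theta\bigr)=0\qquad\text{for all }\theta\in H^0(C,K_C\otimes N^k).
\]
\end{lem}

\begin{proof}
Let $f$ have this divisor. Then $f=u_i\varphi_i$ near $p_i$, with $u_i$ a unit, and $f$ is a unit at the other points of $C$. So $f|_C$ is a non-zero constant, which we take to be $1$.

Suppose that $f-1$ vanishes to order at least $j$ along $C$, with $0<j<k$. Its term of order $j$ is a section of $N^{-j}$. Near $p_i$ this section equals the corresponding term of $u_i-1$, so it is holomorphic, hence zero. By induction $f-1$ vanishes to order at least $k$. Then $[f]$ is a global meromorphic section of $N^{-k}$ whose principal parts are those of the $[\varphi_i]$. Apply the residue theorem to $[f]\,\theta$.
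\end{proof}

\subsection{Construction of the surface}

Choose distinct complex numbers $a_1,\dots,a_d$ and put
\[
P(x)=\prod_{i=1}^d(x-a_i),\qquad Q(x)=\prod_{i=2}^m(x-a_i),\qquad\lambda_i=-\frac{Q(a_i)}{P'(a_i)} .
\]
Then
\begin{equation}\label{eq:lambda}
\lambda_1\neq0,\qquad\lambda_2=\dots=\lambda_m=0,\qquad\sum_{i=1}^d\lambda_i=0 .
\end{equation}
The last equality holds because $\deg Q\leq d-2$. For a polynomial $h$ of degree at most $d-k-1$, let $S_h\subset\PP^3$ be the surface of degree $d$ with affine equation
\begin{equation}\label{eq:surface}
P(x)=z^d-y^kz\,Q(x)+y^{k+1}h(x,y,z).
\end{equation}
The plane $y=0$ cuts $S_h$ along the smooth plane curve $C=\{z^d=P(x)\}$. In particular $S_h$ is smooth along $C$.

The $S_h$ form a special family, so we check that Lefschetz's proof of the Noether--Lefschetz theorem applies to it.

\begin{lem}\label{l:NL}
For almost every $h$, the surface $S_h$ is smooth and $\Pic(S_h)$ is generated by $\OO(1)$.
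\end{lem}

\begin{proof}
In the affine chart complementary to the plane $y=0$, the surface $S_h\setminus C$ is the zero set of a polynomial $F$ of degree $d$ on $\C^3$. Its homogeneous part $F_d$ of degree $d$ is the equation of $C$, so $F_d$ has an isolated singularity. By varying $h$ we can add any affine function to $F$. Hence the set $\mathcal{H}$ of those $h$ with $S_h$ smooth is a non-empty Zariski open set. Moreover, for some $h_0\in\mathcal{H}$ the polynomial $F$ has non-degenerate critical points with distinct critical values.

On the universal cover of $\mathcal{H}$ the groups $H^2(S_h,\mathbb{Q})$ are identified with each other, and the locus where a given class has type $(1,1)$ is analytic. Let $V$ be the space of classes that have type $(1,1)$ everywhere. It is invariant under monodromy. For almost every $h$ it is the space of all rational $(1,1)$ classes of $S_h$.

Take $h=h_0$. For small $\varepsilon$, the polynomial $\varepsilon^dF(\cdot/\varepsilon)$ is a morsification of $F_d$, and its zero set is transverse to all spheres of radius at least one around $0$. So $S_h\setminus C$ retracts onto the Milnor fiber of $F_d$. Therefore $H_2(S_h\setminus C)$ has a basis of vanishing cycles $\delta_j$ of the pencil $F=t$, and their intersection graph is connected \cite[Part I]{AGV}. By the Gysin sequence, the $\delta_j$ span the orthogonal complement of $[C]$ in $H^2(S_h,\mathbb{Q})$.

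This pencil lies in our family. So $V$ is invariant under the Picard--Lefschetz transformations $\alpha\mapsto\alpha+(\alpha\cdot\delta_j)\delta_j$. Suppose that $\alpha\cdot\delta_j\neq0$ for some $\alpha\in V$ and some $j$. Then $\delta_j\in V$, and by connectedness all the vanishing cycles are in $V$. As $[C]\in V$, we get $V=H^2(S_h,\mathbb{Q})$. This is impossible, since $h^{2,0}(S_h)>0$ for $d\geq4$.

Hence $V=\mathbb{Q}[C]$. By the Lefschetz hyperplane theorem, $S_h$ is simply connected and $[C]$ is indivisible in $H^2(S_h,\mathbb{Z})$. The lemma follows.
\end{proof}

Fix such an $h$. Let $p_i=(a_i,0,0)\in C$ for $1\leq i\leq d$. Since $P'(a_i)\neq0$, the functions $(z,y)$ are coordinates on $S_h$ at $p_i$. For each $i\leq m$, blow up $p_i$, and then the point of the strict transform of $C$ above it. Call the resulting surface $S$. We keep the names $C$ and $p_i$ for the strict transform and its points. At $p_i\in S$ we have coordinates $(z,\eta)$ with $C=\{\eta=0\}$ and
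\[
y=z^{e_i}\eta,\qquad e_i=2\ \text{ if } i\leq m,\qquad e_i=0\ \text{ if } i>m .
\]
Let $E_i$ be the germ $\{z=0\}$ at $p_i$. For $i\leq m$ it is the germ of the second exceptional curve. The first exceptional curve does not meet $C$. Let $H$ be the curve cut by the plane at infinity, which is transverse to $C$. By Lemma \ref{l:NL}, every line bundle on $S$ is isomorphic near $C$ to
\begin{equation}\label{eq:pic}
\OO\Bigl(aH-\sum_{i\leq m}n_iE_i\Bigr),\qquad a,n_i\in\mathbb{Z}.
\end{equation}

Let $\gamma_i$ be the germ of $P(x)/z^d$ at $p_i$. By (\ref{eq:surface}),
\[
\gamma_i\in\mathcal{U}_{p_i},\qquad[\gamma_i]=-y^kz^{1-d}Q(x).
\]
On a neighborhood of $C$ we have
\begin{equation}\label{eq:divisors}
\begin{gathered}
\dv y=C+2\sum_{i\leq m}E_i-H,\qquad \dv z=\sum_{i\leq d}E_i-H,\\
\dv(x-a_i)=dE_i+\dv\gamma_i-H .
\end{gathered}
\end{equation}

\subsection{The normal bundle and the Ueda type}

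\begin{lem}\label{l:torsion}
The bundle \textup{(\ref{eq:pic})} is trivial on $C$ if and only if $n_i=d\nu_i$ for integers $\nu_i$ with $\sum\nu_i=a$. In that case it is isomorphic near $C$ to $\OO(\sum_{i\leq m}\nu_i\dv\gamma_i)$. The normal bundle $N$ of $C$ has order exactly $m$.
\end{lem}

\begin{proof}
If $n_i=d\nu_i$ and $\sum\nu_i=a$, then (\ref{eq:divisors}) gives the isomorphism, and hence the triviality on $C$.

Conversely, let $f$ be a meromorphic function on $C$ with divisor $aH|_C-\sum_{i\leq m}n_ip_i$. This divisor is invariant under $z\mapsto e^{2\pi i/d}z$. So $f$ is an eigenfunction of this automorphism, that is, $f=z^jf_0(x)$ with $f_0$ rational. The order of $f$ at every $p_i$ is then congruent to $j$ modulo $d$. It is zero at $p_d$, since $d>m$. So $d$ divides all the $n_i$, and comparing degrees gives $\sum n_i=ad$.

Finally $N=\OO_C(H-2\sum_{i\leq m}p_i)$ by (\ref{eq:divisors}). Thus $N^j$ is trivial if and only if $2m$ divides $2j$.
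\end{proof}

In particular, the hypothesis of Lemma \ref{l:residue} holds. Regard $y$ as a meromorphic section of the conormal bundle $N^{-1}$, and put
\[
\theta=\frac{\dd x}{z\,y^k}.
\]
On $C$ we have $\dv(\dd x)=(d-1)\sum_{i\leq d}p_i-2H|_C$. By (\ref{eq:divisors}), the divisor of $\theta$ as a section of $K_C\otimes N^k$ is
\[
(d-2)\sum_{i\leq d}p_i-2k\sum_{i\leq m}p_i+(k-1)H|_C .
\]
It is effective because $2k\leq d-2$. So $\theta$ is holomorphic. For $\varphi\in\mathcal{U}_{p_i}$ put
\[
\rho(\varphi)=\frac1d\Res_{p_i}\bigl([\varphi]\,\theta\bigr).
\]
If $[\varphi]=c\,y^kz^{1-d}$ with $c$ holomorphic on $C$ at $p_i$, then $[\varphi]\,\theta=c\,\dd x/P(x)$. Since $x-a_i$ vanishes to order $d$ at $p_i$, we get
\begin{equation}\label{eq:rho}
\rho(\varphi)=\frac{c(p_i)}{P'(a_i)},\qquad\text{and in particular}\qquad\rho(\gamma_i)=\lambda_i .
\end{equation}

\begin{lem}\label{l:type}
The Ueda type of $(S,C)$ is $k$.
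\end{lem}

\begin{proof}
Let $f=y^m/\prod_{i\leq m}(x-a_i)$. By (\ref{eq:divisors}), its divisor near $C$ is $mC-\sum_{i\leq m}\dv\gamma_i$. As local equations of $C$, take $m$-th roots of $f\gamma_i$ near $p_i$ for $i\leq m$, and $m$-th roots of $f$ elsewhere. Choose the covering so that each of these points lies in only one chart, and these charts are disjoint.

The quotient of two such equations is a root of unity, possibly multiplied by some $\gamma_i^{\pm1/m}$. So (\ref{eq:ueda}) holds, and its class in $H^1(C,N^{-k})$ is, up to sign, that of the principal parts $[\gamma_i]/m$ for $i\leq m$. The Serre pairing of this class with $\theta$ is a non-zero multiple of $\sum_{i\leq m}\rho(\gamma_i)=\lambda_1$. Hence the class is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:projective}}

The first item follows from Lemmas \ref{l:torsion} and \ref{l:type}. Suppose that $C$ is a leaf of a foliation $\F$ defined near $C$.

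\medskip
\emph{Step 1: $\F$ extends to $S$.} The Ueda type is finite, so $S\setminus C$ is strongly pseudoconvex \cite[Theorem 1]{U}. It is therefore a modification of a normal Stein surface. On a connected normal Stein surface, a meromorphic function defined outside a compact set with connected complement extends to the whole surface \cite[Theorem 2.2]{MP}. Hence every meromorphic function defined near $C$ extends to $S$.

Apply this to the slope $\dd z/\dd x$ of $\F$. Then $\F$ extends to a singular foliation of $S$, and its cotangent bundle $K_\F$ is a line bundle on $S$.

\medskip
\emph{Step 2: $K_\F$ near $C$.} The form $\dd x$ induces a meromorphic section of $K_\F$. Its local expression is $v(x)$, where $v$ is a vector field generating $\F$. Along $C$, the field $v$ is tangent to $C$ and does not vanish.

At a point of $C$ outside $H$ and different from the $p_i$, the function $x$ is a coordinate on $C$, so $v(x)$ is a unit. At a point of $H\cap C$, the function $1/x$ is a coordinate on $C$ and an equation of $H$, so $v(x)$ has divisor $-2H$.

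At $p_i$ we can take $v=\partial_z+b\,\eta\,\partial_\eta$ with $b$ holomorphic. Then $v(y)=(e_i/z+b)\,y$. Applying $v$ to (\ref{eq:surface}) gives
\[
P'(x)\,v(x)\equiv d\,z^{d-1}-y^k\Bigl((1+ke_i)\,Q+z\bigl(kb\,Q+v(Q)\bigr)\Bigr)\pmod{\eta^{k+1}} .
\]
So $\varphi_i=P'(x)\,v(x)/(d\,z^{d-1})$ belongs to $\mathcal{U}_{p_i}$, and (\ref{eq:rho}) gives
\[
\rho(\varphi_i)=\frac{1+ke_i}{d}\,\lambda_i .
\]
This number does not depend on $b$. By (\ref{eq:lambda}),
\begin{equation}\label{eq:sum}
\sum_{i\leq d}\rho(\varphi_i)=\frac1d\sum_{i\leq d}\lambda_i+\frac{2k}{d}\sum_{i\leq m}\lambda_i=\frac km\,\lambda_1 .
\end{equation}
The divisor of our section near $C$ is $-2H+\sum_{i\leq d}\bigl((d-1)E_i+\dv\varphi_i\bigr)$. By (\ref{eq:divisors}), $\sum_{i\leq d}E_i$ is linearly equivalent to $H$ near $C$. Hence
\[
L:=K_\F\otimes\OO\bigl(-(d-3)H\bigr)\ \simeq\ \OO\Bigl(\sum_{i\leq d}\dv\varphi_i\Bigr)\qquad\text{near }C .
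\]

\emph{Step 3: the contradiction.} The bundle $L$ is defined on $S$ and is trivial on $C$. By (\ref{eq:pic}) and Lemma \ref{l:torsion}, it is isomorphic near $C$ to $\OO(\sum_{i\leq m}\nu_i\dv\gamma_i)$ for some integers $\nu_i$. Put $\nu_i=0$ for $i>m$. Then $\sum_i\dv(\varphi_i\gamma_i^{-\nu_i})$ is principal near $C$. By Lemma \ref{l:residue}, (\ref{eq:rho}) and (\ref{eq:sum}),
\[
\frac km\,\lambda_1=\sum_{i\leq m}\nu_i\lambda_i=\nu_1\lambda_1 .
\]
Since $\lambda_1\neq0$, the number $k/m$ is an integer. This contradicts $0<k<m$. \qed

\begin{rem}
There are examples in every dimension $n\geq2$. The hypersurface $C\times\PP^{n-2}$ of $S\times\PP^{n-2}$ has normal bundle of order $m$ and Ueda type $k$. A codimension one foliation having it as a leaf would restrict to a foliation on $S\times\{\mathrm{pt}\}$ having $C$ as a leaf.
\end{rem}

\end{document}
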